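\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\e}{\mathrm{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Grad}{\bm{\nabla}}
\newcommand{\Lap}{\bm{\Delta}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

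\title{Oriented needles in Finsler geometry:\\
The sharp isoperimetric inequality without reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a geodesically convex Finsler manifold with a probability measure,
$\Ric_N \ge K$ and diameter at most $D$ satisfies the same isoperimetric inequality
as a Riemannian manifold.
The result is optimal for all $K \in \R$, $N \in (-\infty,1) \cup [n,\infty]$ and $D \in (0,\infty]$,
and the reversibility constant may be infinite.
This confirms a conjecture of Ohta.
In particular, L\'evy--Gromov's inequality holds for non-reversible metrics,
and Ohta's extension of Bakry--Ledoux's inequality holds without its additional assumptions.
For $K>0$ and $D=\infty$ we also characterize the case of equality.
The proof combines a pointwise bound on the $L^1$-transport density
with the fact that mass moves only forward along needles.
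\end{abstract}

{\small \tableofcontents}

\section{Introduction}

This article determines the optimal isoperimetric inequality on Finsler manifolds
under a lower bound on the weighted Ricci curvature and an upper bound on the diameter.
The point is that the metric is not assumed to be reversible,
and that its asymmetry enters neither the hypotheses nor the conclusion.

On a weighted Riemannian manifold of total mass $1$ with $\Ric_N \ge K$ and diameter at most $D$,
the isoperimetric profile is bounded below by an explicit function $\cI_{K,N,D}$
(recalled in \S\ref{ssc:model}).
This theorem of E.~Milman \cite{Misharp,Mineg} contains the inequalities of
L\'evy--Gromov \cite{Gr} ($K>0$, $N=n$) and Bakry--Ledoux \cite{BL} ($K>0$, $N=D=\infty$).
Klartag \cite{Kl} gave another proof by decomposing the measure along geodesics, called \emph{needles}.
Cavalletti--Mondino \cite{CM} carried this method over to essentially non-branching
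$\mathrm{CD}(K,N)$-spaces, which include reversible Finsler manifolds.

Two results of Ohta address a non-reversible Finsler manifold $(M,F,\fm)$ with $\fm(M)=1$.
In \cite{Oneedle} he obtained, by needle decomposition,
\begin{equation}\label{eq:old}
\cI_{(M,F,\fm)} \ge \Lambda_F^{-1} \cdot \cI_{K,N,D}, \qquad
\Lambda_F:=\sup_{v \in TM \setminus 0} \frac{F(v)}{F(-v)},
\end{equation}
for complete $M$ with $\Lambda_F<\infty$ and $N \in (-\infty,0] \cup [n,\infty]$.
In \cite{Osemi} he removed the factor $\Lambda_F^{-1}$ for $K>0$ and $N=D=\infty$
by means of the nonlinear heat flow.
That proof requires finite uniform convexity and smoothness constants,
as well as the integrability of $d[F(\Grad u_t)](\nabla^{\Grad u_t}[F(\Grad u_t)])$ along heat flows.
He conjectured there that $\Lambda_F^{-1}$ can always be removed from \eqref{eq:old}.

Sharp constants free of $\Lambda_F$ have since been found for several functional inequalities
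\cite{Oineq,Kr}, and for the isoperimetric inequality under $\Ric_N \ge 0$
and Euclidean volume growth \cite{Man}.
To our knowledge, however, \eqref{eq:old} had not been improved beyond \cite{Osemi},
even in the L\'evy--Gromov case (see the account in \cite[\S 1]{Kr}).
We prove the conjecture in full (Theorem~\ref{th:isop} and \S\ref{ssc:opt}).

\begin{thm}[Sharp isoperimetric inequality]
Let $(M,F,\fm)$ be a geodesically convex Finsler manifold of dimension $n \ge 2$ with $\fm(M)=1$.
Suppose that $\Ric_N \ge K$ and $\diam M \le D$ for some
$K \in \R$, $N \in (-\infty,1) \cup [n,\infty]$ and $D \in (0,\infty]$.
Then
\[ \cI_{(M,F,\fm)}(\theta) \ge \cI_{K,N,D}(\theta) \qquad \text{for all}\ \theta \in [0,1]. \]
For no choice of $n,K,N,D$ and $\theta$ can the right-hand side be increased.
\end{thm}

Geodesic convexity means that there is a minimal geodesic from any point to any other.
It follows from either forward or backward completeness.
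Taking $K>0$ and $N=D=\infty$, we obtain the main theorem of \cite{Osemi}
with all three additional assumptions removed.
Some convexity is necessary, as a dumbbell-shaped domain in a Gaussian space shows.
The optimality is due to Milman \cite{Misharp} for $N \ge n$.
For $N<1$ we prove it in every dimension, complementing the one-dimensional examples in \cite{Mineg}.

Our second result (Theorem~\ref{th:rigid}) concerns equality when $K>0$ and $D=\infty$.
Equality for one $\theta \in (0,1)$ holds if and only if
some $1$-Lipschitz function $\varphi$ pushes $\fm$ forward to the one-dimensional model measure.
Minimizers are sublevel sets of such functions,
and in the complete case the measure splits and $g_{\Grad\varphi}$ is a warped product.
The closest earlier results are Mai's, for Riemannian manifolds with $N<-1$ \cite{Mai1}
and for reversible Finsler manifolds with $N=\infty$ under an integrability condition \cite{Mai2}.
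The non-reversible case was left open in \cite{Mai2}.

Let us explain where the factor $\Lambda_F^{-1}$ comes from and how it disappears.
A needle $\gamma$ has unit speed in the forward direction only.
Hence we control only the part of the boundary of a set $A$ through which $\gamma$ \emph{leaves} $A$,
and for an arbitrary subset of a needle this part may be empty.
The needles, however, arise from transporting $A$ onto its complement, and mass moves forward along them.
Thus, if $\theta=\fm(A)$ and $\rho$ is the density of a needle, then
\[ G(t):=\int_{-\infty}^t \big( \one_A(\gamma(s))-\theta \big) \rho(s) \,ds \ge 0. \]
We show that $G/\rho \le \theta(1-\theta)/\cI_{K,N,D}(\theta)$ at every point, whatever the shape of $A$.
An integration by parts against $G$ then gives the theorem.
Since $G \ge 0$, it requires only an upper bound on derivatives in the forward direction.

The sign of $G$ is not new.
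The ratio $G/\rho$ is the transport density of Evans--Gangbo \cite{EG},
and needle decompositions recording its sign are given by Assouline--Klartag \cite[Theorem~4.7]{AK}
for Finsler surfaces and by Assouline \cite[Theorem~5]{As} for Lagrangians (see also \cite{AM}).
The orientation of needles also plays a role in Manini's rigidity theorem \cite{Man}.
Our bound on $G/\rho$ uses the two-sided Jacobian comparison of \cite{Gr,Misharp}.
What we add is the combination of these two facts,
which replaces the one-dimensional isoperimetric inequality in the usual localization argument.

Section~\ref{sc:prel} fixes the notation and collects two comparison lemmas.
Section~\ref{sc:needle} constructs the needles without completeness or moment assumptions.
The isoperimetric inequality and its optimality are proved in Section~\ref{sc:isop},
and the equality case is treated in Section~\ref{sc:rigid}.

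\section{Finsler manifolds and model spaces}\label{sc:prel}

Our references for Finsler geometry are \cite{BCS,Sh}, and our notation follows \cite{Osemi}.
Throughout, $M$ is a connected $\cC^{\infty}$-manifold without boundary of dimension $n \ge 2$,
$\fm$ is a positive $\cC^{\infty}$-measure with $\fm(M)=1$, and $N \in (-\infty,1) \cup [n,\infty]$.
We read $1/(N-1)$ as $0$ when $N=\infty$.

\subsection{Finsler manifolds}

A Finsler structure $F:TM \to [0,\infty)$ is positively $1$-homogeneous and smooth on $TM \setminus 0$,
and the fiberwise Hessian $g_v$ of $F^2/2$ at each $v \neq 0$ is positive-definite.
We write $F^*$ for the dual norm and $\cL(v):=g_v(v,\cdot)$ for the Legendre transform.
For a unit vector $v$, $\cL(v)$ is the only covector $\alpha$ with $F^*(\alpha) \le 1=\alpha(v)$.
The gradient and the Laplacian of a function $u$ are
$\Grad u:=\cL^{-1}(du)$ and $\Lap u:=\mathrm{div}_{\fm}(\Grad u)$.

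Let $d(x,y)$ be the infimum of the lengths of curves from $x$ to $y$, and $\diam M:=\sup_{x,y}d(x,y)$.
A function $\varphi$ is \emph{$1$-Lipschitz} if $\varphi(y)-\varphi(x) \le d(x,y)$ for all $x,y \in M$.
Then $F^*(d\varphi) \le 1$ wherever $d\varphi$ exists.
The term \emph{locally Lipschitz} refers to coordinates, in which $d$ is locally comparable
to the Euclidean distance.

We denote by $\eta_v$ the maximal geodesic with $\dot{\eta}_v(0)=v \neq 0$.
The map $(v,t) \mapsto \eta_v(t)$ is smooth on its open domain.
Moreover, each point has a neighborhood $U_0$ such that $d$ is smooth on $U_0 \times U_0$
off the diagonal (see \cite[\S\S 5.3, 6.3]{BCS}).

\subsection{Weighted Ricci curvature}

Let $V$ be a local unit vector field whose integral curves are geodesics, and write $\fm=\e^{-\Psi}\vol_{g_V}$.
The Finsler Ricci curvature $\Ric(V)$ equals the Ricci curvature of the Riemannian metric $g_V$
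in the direction $V$ (\cite[\S 6.2]{Sh}).
Following \cite{Oint}, we put
\[ \Ric_N(V):=\Ric(V)+\Psi''-\frac{(\Psi')^2}{N-n}, \]
where primes denote derivatives along the integral curves.
For $N=n$ and $N=\infty$ this is understood as the limit $N \downarrow n$ and $N \to \infty$, respectively.
The condition $\Ric_N \ge K$ means $\Ric_N(v) \ge K$ for all unit vectors $v$.
For $N=n$ it forces $\Psi'=0$.

\begin{lemma}[Riccati inequality]\label{lm:Ric}
Assume $\Ric_N \ge K$, and let $w$ be a smooth function on an open set with $F(\Grad w)=1$.
Along each integral curve of $\Grad w$, the function $y:=\Lap w$ satisfies
\begin{equation}\label{eq:Ric}
y'+\frac{y^2}{N-1} \le -K.
\end{equation}
Where equality holds, we have $\Hess_g w=\frac{y}{N-1}(g-dw \otimes dw)$ for $g:=g_{\Grad w}$.
\end{lemma}

\begin{proof}
The field $V:=\Grad w$ is also the $g$-gradient of $w$, and it has unit length for both $F$ and $g$.
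Hence its integral curves are geodesics for both.
Put $B:=\Hess_g w$, $\tau:=\tr B$ and $\psi:=-\Psi'$, so that $y=\tau+\psi$.
The Riemannian Bochner formula $\tau'=-\|B\|^2-\Ric(V)$ gives
\[ y'=-\Ric_N(V)-\|B\|^2-\frac{\psi^2}{N-n}, \]
where the last term is absent for $N=n,\infty$.
Since $B(V,\cdot)=0$, we have $\|B\|^2 \ge \tau^2/(n-1)$,
with equality only if $B=\frac{\tau}{n-1}(g-dw \otimes dw)$.
This settles the cases $N=n$ and $N=\infty$.
Otherwise we use
\[ \frac{\tau^2}{n-1}+\frac{\psi^2}{N-n}-\frac{y^2}{N-1}
 =\frac{\{(N-n)\tau-(n-1)\psi\}^2}{(n-1)(N-n)(N-1)} \ge 0, \]
where equality means $\tau/(n-1)=y/(N-1)$.
\end{proof}

\subsection{Boundary measure and perimeter}

For a Borel set $A$, put $d(A,x):=\inf_{z \in A}d(z,x)$ and $B^+(A,\ve):=\{x \mid d(A,x)<\ve\}$.
The \emph{boundary measure} and the \emph{isoperimetric profile} are
\[ \fm^+(A):=\liminf_{\ve \downarrow 0} \frac{\fm(B^+(A,\ve) \setminus A)}{\ve}, \qquad
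 \cI_{(M,F,\fm)}(\theta):=\inf\{\fm^+(A) \mid \fm(A)=\theta\}. \]
We also use the \emph{perimeter}
\[ \sP(A):=\inf \Big\{ \liminf_{k \to \infty} \int_M F^*(du_k) \,d\fm \Big\}, \]
where the infimum is over all sequences of locally Lipschitz functions $u_k:M \to [0,1]$
converging to $\one_{M \setminus A}$ in $L^1(\fm)$.
We have
\begin{equation}\label{eq:P}
\sP(A) \le \fm^+(A).
\end{equation}
Indeed, $u:=\min\{d(A,\cdot)/\ve,1\}$ equals $\one_{M \setminus A}$ outside $B^+(A,\ve) \setminus A$.
It satisfies $F^*(du) \le \ve^{-1}\one_{B^+(A,\ve) \setminus A}$ almost everywhere,
because $du=0$ almost everywhere on $\{u=0\} \cup \{u=1\}$.

\subsection{Model profiles}\label{ssc:model}

Let $H \in \R$.
For $N=\infty$, put $J_H(s):=\e^{Hs-Ks^2/2}$.
For finite $N$, let $k$ solve
\[ k''+\frac{K}{N-1}k=0, \qquad k(0)=1, \quad k'(0)=\frac{H}{N-1}, \]
and put $J_H:=k^{N-1}$ on the maximal interval around $0$ on which $k>0$.
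Outside this interval we set $J_H:=0$ if $N>1$, and $J_H:=\infty$ if $N<1$.
For $\theta \in (0,1)$, define
\begin{equation}\label{eq:model}
\cI_{K,N,D}(\theta):=\inf_{H,a,b} \max\bigg\{ \frac{\theta}{\int_{-a}^0 J_H \,ds},
 \frac{1-\theta}{\int_0^b J_H \,ds} \bigg\}.
\end{equation}
Here $H \in \R$, and $a,b>0$ satisfy $a+b=D$ (we take $a=b=\infty$ if $D=\infty$).
We set $\cI_{K,N,D}(0)=\cI_{K,N,D}(1):=0$.
This is the function called the Gromov--L\'evy profile in \cite[\S 1.3]{Mineg}.
It is shown there to agree with the profile of half-lines in the one-dimensional model spaces
when $N \le 0$, $N \ge n$ or $D=\infty$.
It is therefore the function appearing in \eqref{eq:old}.

\begin{lemma}[Jacobian comparison]\label{lm:comp}
Let $\rho>0$ be a smooth function on an open interval $I$ such that $y:=(\log\rho)'$ satisfies \eqref{eq:Ric}.
Then $\rho(t+s) \le \rho(t)J_{y(t)}(s)$ whenever $t,t+s \in I$.
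\end{lemma}

\begin{proof}
Put $H:=y(t)$.
On the interval where $0<J_H<\infty$, the function $y_H:=(\log J_H)'$ satisfies \eqref{eq:Ric}
with equality, and $y_H(0)=H$.
The comparison principle for ordinary differential equations gives $y(t+s) \le y_H(s)$ for $s \ge 0$
and the reverse inequality for $s \le 0$.
Integration proves the claim on that interval.
If $N<1$, there is nothing to prove outside it.
If $1<N<\infty$, then $J_H$ vanishes at its finite ends, so it contains $I-t$ because $\rho>0$.
\end{proof}

Now let $K>0$.
The \emph{model measure} is the probability measure $\fm_0=\rho_0 \,dt$ on $I_0=(-R,R)$
whose density is proportional to $J_0$, that is, to
\[ \cos^{N-1}\Big( \sqrt{\tfrac{K}{N-1}}\,t \Big), \qquad \e^{-Kt^2/2}, \qquad
 \cosh^{N-1}\Big( \sqrt{\tfrac{K}{1-N}}\,t \Big) \]
for $n \le N<\infty$, $N=\infty$ and $N<1$, respectively.
Here $R=\frac{\pi}{2}\sqrt{(N-1)/K}$ in the first case and $R=\infty$ in the others.
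We extend $\rho_0$ by $0$ to $\R$.
The function $y_0:=(\log\rho_0)'$ is strictly decreasing on $I_0$ and satisfies \eqref{eq:Ric} with equality.

Define $c_\theta$ by $\fm_0((-R,c_\theta))=\theta$, and put
\[ H_\theta:=y_0(c_\theta), \qquad L_-(H):=\int_{-\infty}^0 J_H \,ds, \qquad L_+(H):=\int_0^\infty J_H \,ds. \]
Since $J_{H_\theta}(s)=\rho_0(c_\theta+s)/\rho_0(c_\theta)$, we have
\begin{equation}\label{eq:L}
L_-(H_\theta)=\frac{\theta}{\rho_0(c_\theta)}, \qquad L_+(H_\theta)=\frac{1-\theta}{\rho_0(c_\theta)}.
\end{equation}
In particular, $L_\pm$ are continuous near each $H_\theta$.
By the definition of $J_H$, the function $L_+$ is increasing and $L_-$ is decreasing,
strictly so where they are finite.
Hence the infimum in \eqref{eq:model} is attained at $H_\theta$, and
\begin{equation}\label{eq:K>0}
\cI_{K,N,\infty}(\theta)=\rho_0(c_\theta).
\end{equation}
For $N=\infty$ this is the Gaussian profile $\cI_K$ of \cite{Osemi}.

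\section{Oriented needle decompositions}\label{sc:needle}

In this section $(M,F,\fm)$ is geodesically convex and satisfies $\Ric_N \ge K$.
A \emph{ray} of a $1$-Lipschitz function $\varphi$ is a unit speed geodesic $\gamma:I \to M$
on a nonempty open interval such that $\varphi(\gamma(t))=t$ for all $t \in I$,
and which is maximal with this property.
Then $d(\gamma(s),\gamma(t))=t-s$ for $s<t$, so the length of $I$ is at most $\diam M$.

\begin{theorem}[Oriented needles]\label{th:needle}
Let $f \in L^1(\fm)$ be a nowhere vanishing Borel function with $\int_M f \,d\fm=0$.
Then there exist a $1$-Lipschitz function $\varphi$, a probability space $(Q,\nu)$,
rays $\gamma_\xi:I_\xi \to M$ of $\varphi$ and smooth positive probability densities $\rho_\xi$ on $I_\xi$,
depending measurably on $\xi \in Q$, with the following properties.
\begin{enumerate}[{\rm (i)}]
\item For every nonnegative Borel function $h$,
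\begin{equation}\label{eq:dis}
\int_M h \,d\fm=\int_Q \int_{I_\xi} h\big( \gamma_\xi(t) \big) \rho_\xi(t) \,dt \,\nu(d\xi).
\end{equation}
\item Each $(\log\rho_\xi)'$ satisfies \eqref{eq:Ric}.
\item For every $\xi \in Q$, the function
\[ G_\xi(t):=\int_{I_\xi \cap (-\infty,t)} f\big( \gamma_\xi(s) \big) \rho_\xi(s) \,ds \]
is nonnegative, and $G_\xi(\infty)=0$.
\end{enumerate}
\end{theorem}

Statements of this kind appear in \cite{Kl,Oneedle,AK,As}.
We include a proof to cover our precise hypotheses.
It follows the method of \cite{CFM,Kl,AK}.

\subsection{Rays of a Lipschitz function}

Fix a $1$-Lipschitz function $\varphi$.
Let $T_\ve$ be the set of points $\eta(0)$, where $\eta:[-\ve,\ve] \to M$ is a unit speed geodesic
with $\varphi(\eta(\ve))-\varphi(\eta(-\ve))=2\ve$.
The corresponding vectors $\dot{\eta}(0)$ form a closed subset of an open subset of $TM$,
so $T_\ve$ is $\sigma$-compact.
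Since $t-\varphi(\eta(t))$ is non-decreasing along any unit speed geodesic,
$T:=\bigcup_{\ve>0}T_\ve$ is the union of all rays.

\begin{lemma}\label{lm:C11}
At $z=\eta(0) \in T_\ve$ as above, $\varphi$ is differentiable and $\Grad\varphi(z)=\dot{\eta}(0)$.
In particular, distinct rays are disjoint.
Moreover, given $\ve>0$, every $x_0 \in M$ has a coordinate neighborhood $U$ and a constant $C$ such that
\[ |\varphi(z')-\varphi(z)-d\varphi_z(z'-z)| \le C|z'-z|^2, \qquad |d\varphi_{z'}-d\varphi_z| \le C|z'-z| \]
for all $z,z' \in T_\ve \cap U$.
\end{lemma}

\begin{proof}
Take a neighborhood $U_0$ of $x_0$ on which $d$ is smooth off the diagonal.
Choose a small $r \in (0,\ve]$ and then a small coordinate ball $U' \ni x_0$.
We can do this so that, for all unit vectors $v$ over $U'$,
the points $\eta_v(\pm r)$ lie in a fixed compact subset of $U_0 \setminus \overline{U'}$.
For $z=\eta(0) \in T_\ve \cap U'$ and $x \in U'$, we have
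\[ \varphi(z)+r-d\big( x,\eta(r) \big) \le \varphi(x) \le \varphi(z)-r+d\big( \eta(-r),x \big), \]
with equalities at $x=z$.
The two barriers have second derivatives bounded on $U'$ uniformly in $z$,
and they have the same differential $p_z$ at $z$.
Therefore
\begin{equation}\label{eq:pinch}
|\varphi(x)-\varphi(z)-p_z(x-z)| \le C|x-z|^2 \qquad \text{for all}\ x \in U'.
\end{equation}
Thus $d\varphi_z=p_z$.
As $F^*(p_z) \le 1=p_z(\dot{\eta}(0))$, we get $p_z=\cL(\dot{\eta}(0))$.

Let $U$ be the concentric ball with one third of the radius, and let $z,z' \in T_\ve \cap U$ with $\ell:=|z'-z|$.
For a Euclidean unit vector $e$, apply \eqref{eq:pinch} to the pairs
$(x,z)=(z'+\ell e,z)$, $(z',z)$ and $(z'+\ell e,z')$.
This yields $|(p_{z'}-p_z)(\ell e)| \le 6C\ell^2$.
\end{proof}

\subsection{Disintegration along rays}

\begin{proposition}\label{pr:dis}
There exist a $\sigma$-finite measure space $(Q,\nu)$, distinct rays $\gamma_\xi:I_\xi \to M$
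and smooth functions $\rho_\xi>0$ on $I_\xi$, measurable in $\xi \in Q$,
and an $\fm$-null set $\cN$ such that:
\begin{enumerate}[{\rm (a)}]
\item \eqref{eq:dis} holds with $\int_T h \,d\fm$ on the left-hand side;
\item each $(\log\rho_\xi)'$ satisfies \eqref{eq:Ric};
\item any two distinct points $x,x' \notin \cN$ with $\varphi(x')-\varphi(x)=d(x,x')$ lie on a common $\gamma_\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Lipschitz families of rays.}
Every ray meets $T_\ve \cap \varphi^{-1}(r)$ for some rational $\ve>0$ and $r$.
Let $Z$ be a compact subset of this set, contained in a neighborhood $U$ as in Lemma~\ref{lm:C11}.
By Whitney's extension theorem (\cite[Chapter~VI, Theorem~4]{St}),
some $\cC^{1,1}$-function $\tilde{\varphi}$ agrees with $\varphi$ to first order on $Z$.
Since $d\varphi \neq 0$ on $Z$, we may cut $Z$ into finitely many compact pieces
and assume $Z \subset \sigma(W)$.
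Here $W \subset \R^{n-1}$ is open and $\sigma$ is a $\cC^{1,1}$ graph parametrization
of a part of $\{\tilde{\varphi}=r\}$.
Countably many such sets $Z$ suffice to meet all rays.

Let $\mathbf{n}(\xi)$ be the unit vector at $\sigma(\xi)$ such that $\cL(\mathbf{n}(\xi))$
annihilates the tangent space of $\sigma(W)$, pointing to the side on which $\tilde{\varphi}$ increases.
It is a smooth function of $(\sigma,D\sigma)$, so
\[ \Xi(\xi,t):=\eta_{\mathbf{n}(\xi)}(t-r) \]
is locally Lipschitz on its open domain $\cD \subset W \times \R$.
For $\xi \in E:=\sigma^{-1}(Z)$, the ray through $\sigma(\xi)$ is $\gamma_\xi=\Xi(\xi,\cdot)|_{I_\xi}$,
where $I_\xi$ is the interior of the interval $\{t \mid (\xi,t) \in \cD,\ \varphi(\Xi(\xi,t))=t\}$.

The set $\Omega:=\{(\xi,t) \mid \xi \in E,\ t \in I_\xi\}$ is Borel, and $\Xi$ is injective on it.
Hence $\Xi$ maps Borel subsets of $\Omega$ to Borel sets.
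Enumerate the families, and delete from each $E$ the rays that occur in an earlier family.
Then every ray occurs exactly once, and the sets $E$ are still Borel.

\emph{Step 2: The Jacobian does not vanish.}
For rational $r_1<r_2$, put $E_{r_1,r_2}:=\{\xi \in E \mid [r_1,r_2] \subset I_\xi\}$.
Call $\xi \in E$ \emph{good} if $D\sigma$ has a symmetric derivative at $\xi$,
and $\xi$ is a density point of every $E_{r_1,r_2}$ containing it.
Almost every $\xi \in E$ is good.
For good $\xi$, the map $\Xi$ is differentiable at $(\xi,t)$ for all $t \in I_\xi$.
We claim that $D\Xi(\xi,t)$ is invertible.

Choose rational $r_1<t<r_2$ with $\xi \in E_{r_1,r_2}$, and let $\xi' \in E_{r_1,r_2}$ be close to $\xi$.
Both $\gamma_\xi(t)$ and $\gamma_{\xi'}(t)$ belong to $T_{\ve'}$, where $\ve':=\min\{t-r_1,r_2-t\}$.
By Lemma~\ref{lm:C11}, the distance between $\dot{\gamma}_\xi(t)$ and $\dot{\gamma}_{\xi'}(t)$
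is at most a constant times $|\Xi(\xi',t)-\Xi(\xi,t)|$.
Applying the geodesic flow for the time $r-t$, we obtain
\[ |\xi'-\xi| \le C|\Xi(\xi',t)-\Xi(\xi,t)|. \]
Since $\xi$ is a density point, $D_\xi\Xi(\xi,t)$ is injective.
For the same reason, the identity $\varphi(\Xi(\xi',t))=t$ on $E_{r_1,r_2}$
shows that the image of $D_\xi\Xi(\xi,t)$ lies in $\ker d\varphi$.
As $d\varphi(\del_t\Xi)=1$, the claim follows.

Let $\rho_\xi(t)>0$ be the Jacobian of $\Xi$ at $(\xi,t)$ with respect to the Lebesgue measure and $\fm$.
Let $Q$ be the disjoint union of the sets of good parameters, and let $\nu$ be the Lebesgue measure on $Q$.
The area formula gives (a).

\emph{Step 3: The Riccati inequality.}
Fix a good $\xi$.
Replace $\sigma$ with its second order Taylor polynomial at $\xi$,
and let $\hat{\Xi}$ be the resulting smooth family of normal geodesics.
Then $\hat{\Xi}$ and $\Xi$ agree to first order at $(\xi,t)$ for all $t \in I_\xi$.
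Hence $\rho_\xi$ is smooth, and $\hat{\Xi}$ is a diffeomorphism near each such point.

Define $w$ locally by $w(\hat{\Xi}(\xi',t))=t$.
By the first variation formula, $\cL(\del_t\hat{\Xi})(\del_{\xi^i}\hat{\Xi})$ is independent of $t$,
and it vanishes at $t=r$.
Therefore $\Grad w=\del_t\hat{\Xi}$ and $F(\Grad w)=1$.
Computing the divergence in the coordinates $(\xi',t)$ gives $(\log\rho_\xi)'=\Lap w \circ \gamma_\xi$.
So (b) follows from Lemma~\ref{lm:Ric}.

\emph{Step 4: End points.}
Consider the points $(\xi,t) \in \cD$ with $\xi \in E$ such that either $\xi$ is not good or $t \in \del I_\xi$.
They form a null set by Fubini's theorem, so their image under $\Xi$ is $\fm$-null.
Let $\cN$ be the union of these images over all families.

Let $x,x'$ be as in (c).
By geodesic convexity there is a unit speed minimal geodesic $\eta:[\varphi(x),\varphi(x')] \to M$
from $x$ to $x'$, and it satisfies $\varphi(\eta(t))=t$.
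Its interior lies in a ray.
Thus $\eta$ is a restriction of $\Xi(\xi,\cdot)$ for some $\xi \in E$ in one of the families,
and $\varphi(x),\varphi(x') \in \overline{I_\xi}$.
Since $x,x' \notin \cN$, the parameter $\xi$ is good and $\varphi(x),\varphi(x') \in I_\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:needle}}

Rescale $f$ so that $\mu_\pm:=f_\pm\fm$ are probability measures.
We first find a $1$-Lipschitz function $\varphi$ and a coupling $\pi$ of $(\mu_+,\mu_-)$ such that
\begin{equation}\label{eq:KR}
\varphi(x')-\varphi(x)=d(x,x') \qquad \text{for $\pi$-almost all}\ (x,x').
\end{equation}

Let $\mu_\pm^k$ be the normalized restrictions of $\mu_\pm$ to the members of a compact exhaustion of $M$.
Kantorovich duality (\cite[Theorem~5.10]{Vi}) gives a coupling $\pi_k$ of $(\mu_+^k,\mu_-^k)$
and continuous functions $\phi_\pm$ on their supports such that
$\phi_-(x')-\phi_+(x) \le d(x,x')$, with equality $\pi_k$-almost everywhere.
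The function $\varphi_k:=\inf_x\{\phi_+(x)+d(x,\cdot)\}$ is $1$-Lipschitz on $M$,
and $\varphi_k \le \phi_+$, $\varphi_k \ge \phi_-$ on the respective supports.
Hence $(\varphi_k,\pi_k)$ satisfies \eqref{eq:KR}.

Normalize $\varphi_k$ to vanish at a fixed point.
By the theorems of Arzel\`a--Ascoli and Prokhorov, along a subsequence,
$\varphi_k \to \varphi$ locally uniformly and $\pi_k$ converges weakly to a coupling $\pi$ of $(\mu_+,\mu_-)$.
For $\chi \in \cC_c(M \times M)$, the identity
\[ \int \chi(x,x')\{d(x,x')-\varphi_k(x')+\varphi_k(x)\} \,d\pi_k=0 \]
passes to the limit.
This proves \eqref{eq:KR}.

Apply Proposition~\ref{pr:dis} to $\varphi$.
For $\pi$-almost all $(x,x')$, we have $x,x' \notin \cN$ and $f(x)>0>f(x')$.
Hence $x$ and $x'$ lie on a common $\gamma_\xi$, and $\varphi(x)<\varphi(x')$.
Since $f$ does not vanish, it follows that $\fm(T)=1$.

For a Borel set $Q' \subset Q$ and $s \in \R \cup \{\infty\}$,
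put $X:=\{\gamma_\xi(t) \mid \xi \in Q',\ t \in I_\xi,\ t<s\}$.
For $\pi$-almost all $(x,x')$, $x' \in X$ implies $x \in X$, and the converse also holds when $s=\infty$.
Therefore
\[ \int_{Q'} G_\xi(s) \,\nu(d\xi)=\int_X f \,d\fm=\int \{\one_X(x)-\one_X(x')\} \,d\pi \ge 0, \]
with equality when $s=\infty$.
Letting $s$ run over $\mathbb{Q} \cup \{\infty\}$, we obtain (iii) for almost every $\xi$.
Finally, discard a null set of parameters, normalize each $\rho_\xi$, and absorb its mass into $\nu$.
\qed

\section{The isoperimetric inequality}\label{sc:isop}

We prove the inequality for the perimeter.
By \eqref{eq:P}, this implies the inequality stated in the introduction.

\begin{theorem}[Sharp isoperimetric inequality]\label{th:isop}
Let $(M,F,\fm)$ be geodesically convex with $\fm(M)=1$, $\Ric_N \ge K$ and $\diam M \le D$.
Then every Borel set $A \subset M$ satisfies
\[ \fm^+(A) \ge \sP(A) \ge \cI_{K,N,D}\big( \fm(A) \big). \]
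\end{theorem}

\subsection{A bound on the transport density}

\begin{lemma}[Key estimate]\label{lm:key}
Let $\rho$ be a smooth positive probability density on an interval $I=(\alpha,\beta)$
of length at most $D$, such that $y:=(\log\rho)'$ satisfies \eqref{eq:Ric}.
Let $E \subset I$ be a Borel set with $\int_E \rho \,dt=\theta \in (0,1)$,
and suppose $\cI_{K,N,D}(\theta)>0$.
Put
\[ G(t):=\int_\alpha^t (\one_E-\theta)\rho \,ds, \qquad S:=\sup_I \frac{G}{\rho}. \]
\begin{enumerate}[{\rm (i)}]
\item We have $S \le \theta(1-\theta)/\cI_{K,N,D}(\theta)$.
\item If $G \ge 0$, then every locally Lipschitz function $u:I \to [0,1]$ satisfies
\[ \int_I (\theta-\one_E)u\rho \,dt \le S\int_I (u')_+ \,\rho \,dt. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $t \in I$, and choose $a,b$ as in \eqref{eq:model} with $a \ge t-\alpha$ and $b \ge \beta-t$.
Put $\Theta(t):=\int_\alpha^t \rho \,ds$.
We can also write $G(t)=\int_t^\beta (\theta-\one_E)\rho \,ds$.
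Hence Lemma~\ref{lm:comp} yields
\begin{align}
G(t) &\le (1-\theta)\Theta(t) \le (1-\theta)\rho(t)\int_{-a}^0 J_{y(t)} \,ds, \label{eq:left}\\
G(t) &\le \theta\big( 1-\Theta(t) \big) \le \theta\rho(t)\int_0^b J_{y(t)} \,ds. \label{eq:right}
\end{align}
It follows that
\[ \frac{G(t)}{\rho(t)} \le \theta(1-\theta)
 \min\bigg\{ \frac{\int_{-a}^0 J_{y(t)} \,ds}{\theta},\frac{\int_0^b J_{y(t)} \,ds}{1-\theta} \bigg\}
 \le \frac{\theta(1-\theta)}{\cI_{K,N,D}(\theta)}. \]

(ii) For $\alpha<s_1<s_2<\beta$, integration by parts and $0 \le G \le S\rho$ give
\[ \int_{s_1}^{s_2} (\theta-\one_E)u\rho \,dt
 =-\big[ Gu \big]_{s_1}^{s_2}+\int_{s_1}^{s_2} Gu' \,dt
 \le G(s_1)+S\int_I (u')_+ \,\rho \,dt. \]
Let $s_1 \downarrow \alpha$ and $s_2 \uparrow \beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:isop}}\label{ssc:proof}

We may assume $\theta:=\fm(A) \in (0,1)$ and $\cI_{K,N,D}(\theta)>0$.
Apply Theorem~\ref{th:needle} to $f:=\one_A-\theta$.
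On each needle, Lemma~\ref{lm:key} applies to $\rho_\xi$ and $E=\gamma_\xi^{-1}(A)$,
with $G=G_\xi \ge 0$.
Denote the corresponding supremum by $S_\xi$.

Let $u:M \to [0,1]$ be locally Lipschitz.
By Rademacher's theorem and \eqref{eq:dis}, $u$ is differentiable at $\gamma_\xi(t)$
for almost all $(\xi,t)$.
At such points, $(u \circ \gamma_\xi)' \le F^*(du)F(\dot{\gamma}_\xi)=F^*(du)$.
Hence, for almost every $\xi$,
\begin{equation}\label{eq:onneedle}
\int_{I_\xi} \big( (\theta-\one_A)u \big)(\gamma_\xi) \,\rho_\xi \,dt
 \le S_\xi \int_{I_\xi} F^*(du)(\gamma_\xi) \,\rho_\xi \,dt.
\end{equation}
Using Lemma~\ref{lm:key}(i) and integrating in $\xi$, we obtain
\[ \int_M (\theta-\one_A)u \,d\fm \le \frac{\theta(1-\theta)}{\cI_{K,N,D}(\theta)} \int_M F^*(du) \,d\fm. \]
As $u \to \one_{M \setminus A}$ in $L^1(\fm)$, the left-hand side tends to $\theta(1-\theta)$.
Therefore $\sP(A) \ge \cI_{K,N,D}(\theta)$.
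\qed

\subsection{Optimality}\label{ssc:opt}

For $N \in [n,\infty]$, Milman \cite{Misharp} showed that $\cI_{K,N,D}(\theta)$ is the infimum
of the profiles at $\theta$ of $n$-dimensional geodesically convex weighted Riemannian manifolds
with $\Ric_N \ge K$ and diameter at most $D$.
We prove the same for $N<1$, using thin warped products in the spirit of his examples.

\begin{proposition}\label{pr:opt}
Let $n \ge 2$, $N<1$, $K \in \R$, $D \in (0,\infty]$, $\theta \in (0,1)$ and $\lambda>\cI_{K,N,D}(\theta)$.
Then there is an $n$-dimensional geodesically convex weighted Riemannian manifold $(M,g,\fm)$
with $\fm(M)=1$, $\Ric_N \ge K$, $\diam M \le D$ and $\cI_{(M,g,\fm)}(\theta)<\lambda$.
\end{proposition}

\begin{proof}
Choose $H,a,b$ as in \eqref{eq:model} and $\lambda' \in (0,\lambda)$ such that
$\lambda'\int_{-a}^0 J_H \,ds>\theta$ and $\lambda'\int_0^b J_H \,ds>1-\theta$.
Put $\delta:=K/(N-1)$.
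The continuous function $k:=J_H^{1/(N-1)}$, which is $0$ where $J_H=\infty$,
satisfies $k''+\delta k \ge 0$ in the sense of distributions.

Fix $\mu>0$ with $\mu^2+\delta>0$.
Let $h$ be the sum of $s\cosh(\mu t)$ and a mollification of $k$ at scale $s>0$.
Then $h$ is smooth and positive, and $(1-N)h''/h>K$.
Moreover, $h^{N-1} \to J_H$ pointwise as $s \downarrow 0$.
By Fatou's lemma, for small $s$ there are $-a<\alpha<0<\beta<b$ such that $\rho:=\lambda'h^{N-1}$ satisfies
\[ \int_\alpha^0 \rho \,dt=\theta, \qquad \int_0^\beta \rho \,dt=1-\theta, \qquad \rho(0)<\lambda. \]
Modify $h$ away from $[\alpha,\beta]$ so that it stays positive and is constant near $\pm\infty$.

Consider the complete metric $g:=dt^2+h(t)^2|dz|^2$ on $\R \times \R^{n-1}$, and put $g^\perp:=g-dt^2$.
Define
\[ M:=\{|z|<\ve,\ \alpha+L|z|^2<t<\beta-L|z|^2\}, \qquad
 \fm:=c\,h^{N-n}\e^{-L|z|^2}\vol_g, \]
where $c$ normalizes the mass.
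We fix a large $L$ first and then take $\ve$ small.
On $\{|z|<\ve\}$, we have
\[ \Hess t=\frac{h'}{h}g^\perp, \qquad \Hess(|z|^2)=\frac{2}{h^2}g^\perp+O(\ve), \qquad d(|z|^2)=O(\ve). \]
Together with the usual formula for the Ricci tensor of a warped product, this gives
\[ \Ric_N=(1-N)\frac{h''}{h}\,dt^2+\bigg( \omega(t)+\frac{2L}{h^2} \bigg)g^\perp+O(\ve) \]
on $M$, where $\omega$ is bounded and independent of $L$ and $\ve$.
Hence $\Ric_N \ge K$.

Join two points of $M$ by a unit speed minimal geodesic of $\R \times \R^{n-1}$.
Since $h^2\dot{z}$ is constant, $z$ moves monotonically along a segment, and so $|z|<\ve$ throughout.
At a critical point of $\pm t+L|z|^2$ along the geodesic, we have $\dot{t}=O(\ve)$.
The second derivative there is therefore $\pm h'/h+2L/h^2+O(\ve)>0$.
Thus neither function has an interior maximum, and the geodesic stays in $M$.
So $M$ is geodesically convex, and $\diam M \le \beta-\alpha+O(\ve)<D$.

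Finally, on $(\alpha+L\ve^2,\beta-L\ve^2)$ the law of the $1$-Lipschitz function $t$ has density $(1+o(1))\rho$.
Its sublevel set of measure $\theta$ thus has boundary measure at most $\rho(0)+o(1)<\lambda$.
\end{proof}

\section{The case of equality}\label{sc:rigid}

In this section $K>0$ and $D=\infty$, and we use the model $(I_0,\fm_0)$ of \S\ref{ssc:model}.

\begin{theorem}[Rigidity]\label{th:rigid}
Let $(M,F,\fm)$ be geodesically convex with $\fm(M)=1$ and $\Ric_N \ge K>0$, and let $\theta \in (0,1)$.
The following are equivalent:
\begin{enumerate}[{\rm (I)}]
\item $\cI_{(M,F,\fm)}(\theta)=\cI_{K,N,\infty}(\theta)$.
\item Some Borel set $A$ with $\fm(A)=\theta$ satisfies $\sP(A)=\cI_{K,N,\infty}(\theta)$.
\item Some $1$-Lipschitz function $\varphi$ satisfies $\varphi_\sharp\fm=\fm_0$.
\item $\cI_{(M,F,\fm)}=\cI_{K,N,\infty}$ on $[0,1]$.
\end{enumerate}
Given $A$ as in {\rm (II)}, one can choose $\varphi$ in {\rm (III)} with the following properties.
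\begin{enumerate}[{\rm (i)}]
\item $A=\{\varphi<c_\theta\}$ up to a null set.
\item On $M_0:=\varphi^{-1}(I_0)$, the function $\varphi$ is smooth,
$F(\Grad\varphi)=1$ and $\Lap\varphi=y_0(\varphi)$.
\item If $M$ is forward and backward complete, then the flow of $\Grad\varphi$
identifies $M_0$ diffeomorphically with $\Sigma \times I_0$, where $\Sigma:=\varphi^{-1}(0)$.
For some probability measure $\fm_\Sigma$ and Riemannian metric $g_\Sigma$ on $\Sigma$, we have
\[ \fm=\fm_\Sigma \otimes \fm_0, \qquad
 g_{\Grad\varphi}=dt^2+\bigg( \frac{\rho_0(t)}{\rho_0(0)} \bigg)^{2/(N-1)}g_\Sigma. \]
\item If $M$ is forward complete and $n \le N<\infty$, then $N=n$ and $M$ is homeomorphic to $\mathbb{S}^n$.
Moreover, $\varphi=d(x_-,\cdot)-R=R-d(\cdot,x_+)$ for some $x_\pm \in M$.
In particular, $A$ is a forward ball up to a null set.
\end{enumerate}
\end{theorem}

By Theorem~\ref{th:isop}, any set of measure $\theta$ with $\fm^+(A)=\cI_{K,N,\infty}(\theta)$ satisfies (II).
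Note also that $M_0=M$ when $N=\infty$ or $N<1$.

\subsection{Equality on a needle}

\begin{lemma}\label{lm:eq}
In Lemma~\ref{lm:key}, suppose that $K>0$, $D=\infty$ and $S=\theta(1-\theta)/\rho_0(c_\theta)$.
Then there is $\kappa \in \R$ such that $I=\kappa+I_0$, $\rho=\rho_0(\cdot-\kappa)$,
and $E=I \cap (-\infty,\kappa+c_\theta)$ up to a null set.
\end{lemma}

\begin{proof}
Take $t_k \in I$ with $G(t_k)/\rho(t_k) \to S$.
By \eqref{eq:left} and \eqref{eq:right},
\[ \frac{G}{\rho} \le \frac{(1-\theta)\Theta}{\rho} \le (1-\theta)L_-(y), \qquad
 \frac{G}{\rho} \le \frac{\theta(1-\Theta)}{\rho} \le \theta L_+(y). \]
By \eqref{eq:L}, both $(1-\theta)L_-$ and $\theta L_+$ take the value $S$ at $H_\theta$.
Their strict monotonicity in opposite directions forces $y(t_k) \to H_\theta$.
Since $L_\pm$ are continuous near $H_\theta$, all the displayed quantities tend to $S$ along $t_k$.

Taking the ratio of the middle terms gives $\Theta(t_k) \to \theta$.
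Hence $t_k$ converges to the point $t_* \in I$ with $\Theta(t_*)=\theta$, and
\[ y(t_*)=H_\theta, \qquad \rho(t_*)=\rho_0(c_\theta), \qquad G(t_*)=\theta(1-\theta). \]
Lemma~\ref{lm:comp} now gives $\rho(t_*+s) \le \rho_0(c_\theta+s)$.
Both sides are probability densities, so they coincide, and we put $\kappa:=t_*-c_\theta$.
The value of $G(t_*)$ shows that $E \cap (\alpha,t_*)$ has mass $\theta=\Theta(t_*)$, which determines $E$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rigid}}

(III) $\Rightarrow$ (IV).
We have $B^+(\{\varphi \le c\},\ve) \subset \{\varphi<c+\ve\}$, and hence $\fm^+(\{\varphi \le c\}) \le \rho_0(c)$.
Together with \eqref{eq:K>0} and Theorem~\ref{th:isop}, this gives (IV).
The implication (IV) $\Rightarrow$ (I) is trivial.

\smallskip
(I) $\Rightarrow$ (II).
By \eqref{eq:P}, there are sets $A_k$ of measure $\theta$ and locally Lipschitz functions $u_k:M \to [0,1]$ with
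\[ \|u_k-\one_{M \setminus A_k}\|_{L^1} \to 0, \qquad
 \limsup_{k \to \infty}\int_M F^*(du_k) \,d\fm \le \rho_0(c_\theta). \]
The sequence $(u_k)$ is bounded in $W^{1,1}_{\mathrm{loc}}$.
By Rellich's theorem, a subsequence converges almost everywhere, hence in $L^1(\fm)$.
The limit is $\one_{M \setminus A}$ for some $A$ with $\fm(A)=\theta$, and $\sP(A) \le \rho_0(c_\theta)$.
Equality holds by Theorem~\ref{th:isop}.

\smallskip
(II) $\Rightarrow$ (III) and (i).
We use the needles of \S\ref{ssc:proof}.
Choose locally Lipschitz functions $u_k:M \to [0,1]$ with
\[ \sum_k \|u_k-\one_{M \setminus A}\|_{L^1}<\infty, \qquad \int_M F^*(du_k) \,d\fm \to \rho_0(c_\theta). \]
Then $u_k \to \one_{M \setminus A}$ in $L^1$ on almost every needle.
Put
\[ p_\xi:=\liminf_{k \to \infty}\int_{I_\xi} F^*(du_k)(\gamma_\xi) \,\rho_\xi \,dt. \]
By \eqref{eq:onneedle} and Lemma~\ref{lm:key}(i),
$p_\xi \ge \theta(1-\theta)/S_\xi \ge \rho_0(c_\theta)$ for almost every $\xi$.
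On the other hand, Fatou's lemma gives $\int_Q p_\xi \,d\nu \le \rho_0(c_\theta)$.
Hence Lemma~\ref{lm:eq} applies to almost every needle, and $\rho_\xi=\rho_0(\cdot-\kappa_\xi)$.
Here $\kappa_\xi=\int t\rho_\xi \,dt$ is measurable in $\xi$.

We next show that the centers $\kappa_\xi$ agree.
Since $\varphi(\gamma_\xi(t))=t$, the law of $\varphi$ has the continuous density
$t \mapsto \int_Q \rho_0(t-\kappa_\xi) \,\nu(d\xi)$.
Take $t_0$ with $\fm(\{\varphi \le t_0\})=1/2$.
Applying Theorem~\ref{th:isop} to this set, we find
\[ \rho_0(0) \le \fm^+(\{\varphi \le t_0\}) \le \int_Q \rho_0(t_0-\kappa_\xi) \,\nu(d\xi). \]
As $\rho_0$ attains its maximum only at $0$, we have $\kappa_\xi=t_0$ almost everywhere.
Replace $\varphi$ with $\varphi-t_0$ and shift the parameters of the rays accordingly.
Then almost every needle has $I_\xi=I_0$ and $\rho_\xi=\rho_0$, and (III) and (i) follow.

\smallskip
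(ii).
By \eqref{eq:dis}, the rays defined on $I_0$ have dense union.
Given $x \in M_0$, take points on such rays converging to $x$,
and let $v \in T_xM$ be a subsequential limit of the velocities there.
By the continuous dependence of geodesics on their initial data,
\begin{equation}\label{eq:line}
\varphi\big( \eta_v(s) \big)=\varphi(x)+s \qquad
 \text{whenever $\eta_v(s)$ is defined and}\ \varphi(x)+s \in I_0.
\end{equation}
Thus each compact subset of $M_0$ lies in some $T_\ve$.
By Lemma~\ref{lm:C11}, $\varphi$ is locally $\cC^{1,1}$ on $M_0$ and $F(\Grad\varphi)=1$.

For $\phi \in \cC_c^\infty(M_0)$, \eqref{eq:dis} gives
\[ \int_M d\phi(\Grad\varphi) \,d\fm=\int_Q\int_{I_0} (\phi \circ \gamma_\xi)'\rho_0 \,dt \,\nu(d\xi)
 =-\int_M \phi \,y_0(\varphi) \,d\fm. \]
Hence $\Lap\varphi=y_0(\varphi)$.
Since $d\varphi \neq 0$, this is a locally uniformly elliptic equation
whose coefficients are smooth functions of $(x,\varphi,d\varphi)$, and are therefore locally Lipschitz.
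Elliptic regularity (\cite[Theorem~9.19]{GT}) and iteration show that $\varphi$ is smooth on $M_0$.

\smallskip
(iii).
All geodesics are now defined on $\R$.
By \eqref{eq:line}, $\varphi$ takes every value in $I_0$ along each integral curve of $\Grad\varphi$ in $M_0$.
So the flow gives a diffeomorphism $\Sigma \times I_0 \to M_0$.
In these coordinates, $\Lap\varphi=y_0(\varphi)$ says that the logarithmic $t$-derivative
of the density of $\fm$ is $y_0(t)$.
Hence $\fm=\fm_\Sigma \otimes \fm_0$.

Write $g_{\Grad\varphi}=dt^2+g_t$.
Since $y_0$ satisfies \eqref{eq:Ric} with equality, Lemma~\ref{lm:Ric} yields
$\del_t g_t=\frac{2y_0(t)}{N-1}g_t$.
Integration gives the stated formula.

\smallskip
(iv).
We use the weighted Bonnet--Myers and Bishop--Gromov theorems (\cite[Theorem~7.3]{Oint}).
They show that $M$ is compact with $\diam M \le 2R$,
and that every forward or backward ball of radius $r \le 2R$ has measure at least $\fm_0((-R,-R+r))$.

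Since $\varphi(M)=[-R,R]$, there are points $x_\pm$ with $\varphi(x_\pm)=\pm R$.
We have $\varphi+R \le d(x_-,\cdot)$.
The volume bound shows that these two functions have the same law, so they coincide.
In the same way, $R-\varphi=d(\cdot,x_+)$.

The forward ball of small radius $r$ around $x_-$ has measure comparable to $r^n$,
and this measure equals $\fm_0((-R,-R+r))$, which is comparable to $r^N$.
Hence $N=n$.
Finally, $M \setminus \{x_-,x_+\}=M_0 \cong \Sigma \times I_0$,
and $\Sigma$ is diffeomorphic to a small forward sphere around $x_-$.
Thus $M$ is the suspension of $\mathbb{S}^{n-1}$.
\qed

\begin{remark}[Non-reversible equality cases]
Let $\fm$ be the Gaussian probability measure on $\R^n$ with density proportional to $\e^{-K|x|^2/2}$.
For $s>0$, let $F$ be the Minkowski norm whose unit ball is the Euclidean ball
with center $-se_1$ and radius $1+s$.
Then $F \le |\cdot|$, so $\Ric_\infty(v)=K|v|^2 \ge K$ for all $F$-unit vectors $v$.
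The coordinate $x^1$ is $1$-Lipschitz and has law $\fm_0$.
Hence equality holds in Bakry--Ledoux's inequality, while $\Lambda_F=1+2s$ can be arbitrarily large.
Since $F(-e_1) \neq F(e_1)$, the product structure of $g_{\Grad\varphi}$ in (iii)
cannot be upgraded to a splitting $F^2=dt^2+F_\Sigma^2$.
\end{remark}

\begin{remark}[Maximal diameter]
In the situation of (iv), we have $d(x_-,x_+)=\pi\sqrt{(n-1)/K}$.
The geometry of Finsler manifolds attaining this diameter is studied by Yin--He \cite{YH}.
\end{remark}

\end{document}
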